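\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\aff}{\mathrel{\eta}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notan}{Notation}

\begin{document}

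\title{A short proof of the higher differentiability of operator functions\\ in ideals of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ be a self-adjoint operator affiliated with a von Neumann algebra $\cM$, and let $\cI$ be an integral symmetrically normed ideal of $\cM$. Nikitopoulos proved that if $f \in \dot B_1^{1,\infty}(\R) \cap \dot B_1^{k,\infty}(\R)$ has bounded derivative, then $b \mapsto f(a+b)-f(a)$ is a $C^k$ map $\cI_{\sa} \to \cI$ whose derivatives are multiple operator integrals. We give a short proof that uses only textbook results. The main step separates the variables in all divided differences of a band-limited function at once, by moving the nodes in Lagrange's formula off the real line and averaging over a circle. The resulting bound makes the operator Taylor series of such a function converge everywhere, and the theorem follows by differentiating a Littlewood--Paley series term by term. The proof also covers symmetrically normed ideals with property (F).
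\end{abstract}

\tableofcontents

\section{Introduction}

\begin{notan}
Throughout, $H$ is a complex Hilbert space of arbitrary dimension, $\cM \subseteq B(H)$ is a von Neumann algebra, and $k \geq 1$ is an integer.
\begin{enumerate}[(a)]
\item We write $a \aff \cM_{\sa}$ if $a$ is a self-adjoint operator, possibly unbounded, whose spectral measure $P^a$ takes values in $\cM$. Adding a self-adjoint element of $\cM$ preserves this property and the domain. The set of self-adjoint elements of $\cI \subseteq \cM$ is $\cI_{\sa}$.
\item $\|\cdot\|_\infty$ is the supremum norm on $\R$, $f^{[n]}$ is the $n^{\text{th}}$ divided difference of $f$ (Section \ref{sec.facts}), $D^n$ is the $n^{\text{th}}$ Fr\'echet derivative, and $S_n$ is the symmetric group.
\item Fix a smooth $\vartheta \colon \R \to [0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The \textbf{Littlewood--Paley pieces} $f_\ell$, $\ell \in \Z$, of a tempered distribution $f$ are given by $\widehat{f_\ell} = (\vartheta(2^{-\ell}\cdot)-\vartheta(2^{1-\ell}\cdot))\widehat f$. The Besov space $\dot B_1^{k,\infty}(\R)$ is defined by the condition $\sum_{\ell} 2^{k\ell}\|f_\ell\|_\infty < \infty$, and $PB^k(\R)$ consists of the $C^k$ functions in it whose $k^{\text{th}}$ derivative is bounded.
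\end{enumerate}
\end{notan}

\subsection{Known results}

Daletskii and Krein \cite{DK} discovered that the derivatives of the map $b \mapsto f(a+b)$ are built from the \emph{multiple operator integrals} (MOIs)
\[
\big(I^{a,\ldots,a}f^{[n]}\big)[b_1,\ldots,b_n] = \int\!\cdots\!\int f^{[n]}(\lambda_0,\ldots,\lambda_n)\,P^a(d\lambda_0)\,b_1\,P^a(d\lambda_1)\cdots b_n\,P^a(d\lambda_n).
\]
Peller \cite{Peller} and Azamov, Carey, Dodds, and Sukochev \cite{ACDS} defined these expressions by writing $f^{[n]}$ as an integral of products of functions of one variable. For separable $H$, Peller obtained $k$ directional derivatives in the operator norm when $f \in PB^1(\R) \cap PB^k(\R)$. The paper \cite{ACDS} gives Fr\'echet derivatives in ideals with ``property (F),'' for a smaller class of functions. Nikitopoulos \cite[Theorem 1.2.2]{Nik} then proved Theorem \ref{thm.main} below, which allows Peller's class of functions, every $H$, and every integral symmetrically normed ideal.

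The proof in \cite{Nik} has a scalar part and an operator part. The scalar part \cite[Appendix A]{Nik} works out Peller's separation of variables. It treats positive and negative frequencies separately, estimates a family of convolution kernels in $L^1$, reduces to integrable functions by approximation, and verifies an integral formula by induction on the order. The operator part \cite[Section 4]{Nik} uses the non-separable MOI theory of \cite{NikMOI} to prove perturbation formulas in each variable. It then shows that MOIs with ``operator continuous'' factors depend continuously on the operators, and ends with a second induction.

\begin{rem}[Other related work]
Simpler arguments are known in special cases. Aleksandrov and Peller \cite{AP} obtained operator norm Lipschitz estimates for band-limited functions from Bernstein's inequality for vector-valued entire functions, and Koltchinskii \cite[Section 2.2]{Kol} used their method for the first Taylor remainder. This method does not produce a separation of variables for $f^{[n]}$. When $a$ is bounded, polynomial approximation can replace the perturbation formulas \cite{NikNC}, even in an arbitrary symmetrically normed ideal \cite{NikLFC}. The treatment of Besov functions in \cite{NikLFC} still invokes Peller's separation of variables.
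\end{rem}

\subsection{Main results}

Our first result is Peller's estimate for band-limited functions, with explicit dependence on the order. Decompositions and their costs are introduced in Definition \ref{def.dec}. The cost is an upper bound for the integral projective tensor norm.

\begin{thm}[Separation of variables]\label{thm.sep}
Let $\sigma > 0$ and $M \geq 0$, and let $g$ be an entire function such that
\begin{equation}\label{eq.type}
|g(z)| \leq Me^{\sigma|\Imag z|}, \qquad z \in \C.
\end{equation}
For every $n \geq 1$, the function $g^{[n]}$ has a continuous decomposition of cost at most $M(8\sigma)^n/n!$.
\end{thm}

The example $g(z) = e^{i\sigma z}$ shows that $8$ cannot be replaced by a number smaller than $1$. The proof, in Section \ref{sec.sep}, is a single application of the mean value property. From this estimate we derive the main theorem of \cite{Nik} in its full generality.

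\begin{thm}[Derivatives of operator functions; Nikitopoulos \cite{Nik}]\label{thm.main}
Let $\cI$ be an integral symmetrically normed ideal of $\cM$ (Definition \ref{def.ISNI}), $a \aff \cM_{\sa}$, and $f \in PB^1(\R) \cap PB^k(\R)$. For each $b \in \cI_{\sa}$, the operator $f(a+b)-f(a)$ is densely defined and extends to an element $F(b)$ of $\cI$. The map $F \colon \cI_{\sa} \to \cI$ is of class $C^k$ in the Fr\'echet sense with respect to $\|\cdot\|_{\cI}$. For $1 \leq n \leq k$, the function $f^{[n]}$ has a continuous decomposition, and
\begin{equation}\label{eq.main}
D^nF(c)[b_1,\ldots,b_n] = \sum_{\pi \in S_n}\big(I^{a+c,\ldots,a+c}f^{[n]}\big)[b_{\pi(1)},\ldots,b_{\pi(n)}], \qquad c,b_1,\ldots,b_n \in \cI_{\sa}.
\end{equation}
\end{thm}

The point of tracking the order in Theorem \ref{thm.sep} is that the bounds can be summed over $n$. The classical power series for $g(a+b)$ therefore survives the passage from operators with finite spectrum to arbitrary $a$ (Section \ref{sec.series}). Summing over Littlewood--Paley pieces finishes the proof (Section \ref{sec.proof}). We need no perturbation formulas, no operator continuity, and no induction on the order, and we use no result from \cite{Nik}, \cite{NikMOI}, or \cite{Peller}.

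Two supplements follow the proof and are not needed for it. Section \ref{sec.F} extends the theorem to ideals with property (F). Appendix \ref{app} recovers the variant in \cite{Nik} for the abstractly defined class $OC^{[k]}(\R)$. For examples of integral symmetrically normed ideals, see \cite[Theorem 1.2.1]{Nik}, a separate result that we neither use nor reprove.

\begin{rem}[Sources of the ideas]
The reduction to band-limited functions is Peller's \cite{Peller}. Computing an MOI with continuous factors by discretizing the spectrum follows Potapov, Skripka, and Sukochev \cite[Lemma 3.5]{PSS}, and estimates are transferred from bounded to unbounded operators by approximation in \cite{AP}. The resolvent expansion in Section \ref{sec.series} is standard. For convergent Taylor series at unbounded operators under other hypotheses, see \cite{CvNP}. Averaging over a circle to avoid a removable singularity is a familiar numerical device \cite{KT}, and our weight $1-w^2$ plays the role of the Carleman-type factor in Newman's proof of the prime number theorem \cite{Newman}. Our contribution is formula \eqref{eq.key}, of which we know no earlier appearance, and the proof built on it.
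\end{rem}

\section{Preliminaries}

\subsection{Divided differences and three classical facts}\label{sec.facts}

At distinct nodes, the \textbf{divided difference} of $f$ is given by Lagrange's formula
\begin{equation}\label{eq.Lagrange}
f^{[n]}(z_0,\ldots,z_n) = \sum_{j=0}^n f(z_j)\prod_{m \neq j}\frac{1}{z_j-z_m}.
\end{equation}
It extends continuously to $\R^{n+1}$ if $f \in C^n(\R)$. If $g$ is entire, the residue theorem gives
\begin{equation}\label{eq.Cauchy}
g^{[n]}(z_0,\ldots,z_n) = \frac{1}{2\pi i}\int_{|\zeta|=R}\frac{g(\zeta)\,d\zeta}{(\zeta-z_0)\cdots(\zeta-z_n)}, \qquad R > \max_j|z_j|,
\end{equation}
so $g^{[n]}$ extends to an entire function on $\C^{n+1}$.

\begin{fact}[Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of]\label{fact.PW}
A bounded continuous function $g$ on $\R$ with $\supp \widehat g \subseteq [-\sigma,\sigma]$ extends to an entire function satisfying \eqref{eq.type} with $M = \|g\|_\infty$.
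\end{fact}

\begin{fact}[Strong resolvent convergence]\label{fact.SR}
Let $d$ be self-adjoint, and let $d_N$ be bounded self-adjoint operators with $d_Nh \to dh$ for all $h \in \dom(d)$. Then $\psi(d_N) \to \psi(d)$ strongly for every bounded continuous $\psi \colon \R \to \C$.
\end{fact}

\begin{fact}[Termwise differentiation]\label{fact.term}
Let $V,W$ be real Banach spaces, and let $G_\ell \colon V \to W$ be countably many $C^k$ maps vanishing at $0$. If $\sum_\ell \sup_{\|v\| \leq R}\|D^nG_\ell(v)\| < \infty$ for all $R > 0$ and $1 \leq n \leq k$, then $\sum_\ell G_\ell$ converges to a $C^k$ map whose first $k$ derivatives may be computed term by term.
\end{fact}

For Fact \ref{fact.PW}, see \cite[Theorem 7.3.1]{Hor} and \cite[Theorem 6.2.4]{Boas}. Fact \ref{fact.SR} is contained in \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}, and Fact \ref{fact.term} is \cite[(8.6.3)]{Dieu} applied $k$ times.

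\subsection{Multiple operator integrals in ideals}

Let $(\Sigma,\rho)$ be a measure space. A map $\Sigma \to \cM$ is \textbf{weak$^*$ measurable} if its matrix coefficients are measurable, and its integral is determined by integrating these coefficients. The \textbf{lower integral} $\underline{\int}$ of a nonnegative function is the supremum of the integrals of its nonnegative measurable minorants. The next definition is from \cite[Section 3.1]{Nik}.

\begin{defi}[Integral symmetrically normed ideals]\label{def.ISNI}
A \textbf{Banach ideal} is a two-sided ideal $\cI \subseteq \cM$ with a complete norm satisfying $\|\cdot\| \leq C_{\cI}\|\cdot\|_{\cI}$ for some constant $C_{\cI} > 0$. It is \textbf{integral symmetrically normed} if the following holds on every measure space. Whenever $A,B \colon \Sigma \to \cM$ and all the maps $A(\cdot)\,c\,B(\cdot)$, $c \in \cM$, are weak$^*$ measurable and $\underline{\int}\|A\|\,\|B\|\,d\rho < \infty$, every $r \in \cI$ satisfies
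\[
\int_\Sigma ArB\,d\rho \in \cI \quad\text{and}\quad \bigg\|\int_\Sigma ArB\,d\rho\bigg\|_{\cI} \leq \|r\|_{\cI}\underline{\int_\Sigma}\|A\|\,\|B\|\,d\rho.
\]
\end{defi}

\begin{defi}[Decompositions and MOIs]\label{def.dec}
A \textbf{continuous decomposition} of $\varphi \colon \R^{n+1} \to \C$ is a representation
\[
\varphi(\blambda) = \int_\Sigma \varphi_0(\lambda_0,s)\cdots\varphi_n(\lambda_n,s)\,\rho(ds), \qquad \blambda = (\lambda_0,\ldots,\lambda_n) \in \R^{n+1},
\]
in which $\rho$ is $\sigma$-finite, each $\varphi_j$ is jointly measurable, each \textbf{factor} $\varphi_j(\cdot,s)$ is bounded and continuous, and the \textbf{cost} $\int_\Sigma\prod_j\|\varphi_j(\cdot,s)\|_\infty\,\rho(ds)$ is finite. For $a_0,\ldots,a_n \aff \cM_{\sa}$ and $b_1,\ldots,b_n \in \cM$, put
\begin{equation}\label{eq.MOI}
\big(I^{a_0,\ldots,a_n}\varphi\big)[b_1,\ldots,b_n] := \int_\Sigma \varphi_0(a_0,s)\,b_1\,\varphi_1(a_1,s)\cdots b_n\,\varphi_n(a_n,s)\,\rho(ds).
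\end{equation}
We abbreviate $T_n(f,a) := I^{a,\ldots,a}f^{[n]}$.
\end{defi}

The MOI of \cite{Nik,NikMOI} is defined by the same formula, with Borel factors allowed, so \eqref{eq.MOI} is an instance of it. For continuous factors, everything we need follows from one approximation. Fix Borel functions $\chi_N \colon \R \to \R$ with finite range such that $|\chi_N(x)| \leq |x|$ and $\chi_N(x) \to x$ for all $x$. For $a \aff \cM_{\sa}$, put $a^{(N)} := \chi_N(a) \in \cM$. This operator has finite spectrum, and $a^{(N)}h \to ah$ for $h \in \dom(a)$ by dominated convergence.

\begin{lem}[Basic properties of MOIs]\label{lem.MOI}
Suppose $\varphi$ has a continuous decomposition of cost $K$.
\begin{enumerate}[(i),font=\normalfont]
\item If $a_0,\ldots,a_n$ have finite spectra, then \eqref{eq.MOI} equals the finite sum
\[
\sum_{\blambda}\varphi(\blambda)\,P^{a_0}(\{\lambda_0\})\,b_1\,P^{a_1}(\{\lambda_1\})\cdots b_n\,P^{a_n}(\{\lambda_n\}).
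\]
\item In general, \eqref{eq.MOI} exists, has norm at most $K\|b_1\|\cdots\|b_n\|$, and is the strong limit of the corresponding integrals for $a_0^{(N)},\ldots,a_n^{(N)}$. In particular, it lies in $\cM$, is independent of the continuous decomposition, and is linear in $\varphi$.
\item If $\cI$ is integral symmetrically normed, then $I^{a_0,\ldots,a_n}\varphi$ is an $n$-linear map $\cI^n \to \cI$ of norm at most $C_{\cI}^{n-1}K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Insert $\varphi_j(a_j,s) = \sum_\lambda\varphi_j(\lambda,s)P^{a_j}(\{\lambda\})$ and integrate.

(ii) Let $Y(s)$ be the integrand in \eqref{eq.MOI}, and let $Y_N(s)$ be the integrand for the operators $a_j^{(N)}$. As in (i), $Y_N$ is a finite sum of fixed operators with measurable scalar coefficients. By Fact \ref{fact.SR}, $Y_N(s) \to Y(s)$ strongly for every $s$. Hence $Y(\cdot)h$ is Bochner measurable for every $h \in H$. Since $\|Y_N(s)\| \leq \prod_j\|b_j\|\prod_j\|\varphi_j(\cdot,s)\|_\infty$, dominated convergence for $H$-valued integrals gives the claims.

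(iii) The argument just given shows that every product of operators $\varphi_j(a_j,s)$ and fixed elements of $\cM$ is weak$^*$ measurable in $s$. Apply Definition \ref{def.ISNI} with $A(s) = \varphi_0(a_0,s)$, $r = b_1$, and $B(s) = \varphi_1(a_1,s)\,b_2\cdots b_n\,\varphi_n(a_n,s)$.
\end{proof}

\section{Differentiating operator functions}

\subsection{Divided differences of band-limited functions}\label{sec.sep}

The only obstacle to separating the variables in \eqref{eq.Lagrange} is that the denominators can vanish. We remove it by giving the nodes different imaginary parts. Let $\mu$ be normalized arc length on $\T_* := \{w \in \C : |w|=1,\ w \neq \pm1\}$.

\begin{proof}[Proof of Theorem \ref{thm.sep}]
Fix $\blambda \in \R^{n+1}$, and put $z_j := \lambda_j + jw/\sigma$. The function $w \mapsto (1-w^2)^n g^{[n]}(z_0,\ldots,z_n)$ is entire, and its value at $0$ is $g^{[n]}(\blambda)$. For $w \in \T_*$ and $m \neq j$, the number
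\[
y_{jm} := \Imag(z_j-z_m) = (j-m)\Imag(w)/\sigma
\]
is nonzero and independent of $\blambda$. The mean value property and \eqref{eq.Lagrange} therefore give
\begin{equation}\label{eq.key}
g^{[n]}(\blambda) = \sum_{j=0}^n\int_{\T_*} g(z_j)\prod_{m \neq j}\frac{1-w^2}{z_j-z_m}\,\mu(dw).
\end{equation}
If $y = \Imag z \neq 0$, then $|e^{itz/y}| = e^{-t}$ and $1/z = (iy)^{-1}\int_0^\infty e^{itz/y}\,dt$. Also, $1-w^2 = -2iw\Imag w$ on $\T_*$. Thus $\Imag w$ cancels from the coefficient, and
\[
\frac{1-w^2}{z_j-z_m} = \frac{2\sigma w}{m-j}\int_0^\infty e^{itw/\Imag w}\,e^{it\lambda_j/y_{jm}}\,e^{-it\lambda_m/y_{jm}}\,dt.
\]
Substituting this into \eqref{eq.key} yields a continuous decomposition. Its parameter is $s = (j,w,(t_m)_{m \neq j})$, its measure is the product of counting measure, $\mu$, and Lebesgue measure on $(0,\infty)^n$, and its factors are
\begin{equation}\label{eq.factors}
\varphi_j(x,s) = g\Big(x+\frac{jw}{\sigma}\Big)\prod_{m \neq j}e^{it_mx/y_{jm}}, \qquad \varphi_m(x,s) = \frac{2\sigma w}{m-j}\,e^{it_mw/\Imag w}\,e^{-it_mx/y_{jm}} \quad (m \neq j).
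\end{equation}
For real $x$, we have $|\varphi_j| \leq Me^j$ and $|\varphi_m| = 2\sigma e^{-t_m}/|m-j|$. The cost is therefore at most
\[
M(2\sigma)^n\sum_{j=0}^n\frac{e^j}{j!\,(n-j)!} = M\,\frac{(2(1+e)\sigma)^n}{n!} \leq M\,\frac{(8\sigma)^n}{n!}. \qedhere
\]
\end{proof}

\subsection{Taylor series of band-limited operator functions}\label{sec.series}

In this section, $g$ is an entire function satisfying \eqref{eq.type}, and $a \aff \cM_{\sa}$.

\begin{prop}[Taylor series]\label{prop.series}
For every $b \in \cM_{\sa}$,
\begin{equation}\label{eq.series}
g(a+b)-g(a) = \sum_{n=1}^\infty T_n(g,a)[b,\ldots,b],
\end{equation}
and the $n^{\text{th}}$ term has operator norm at most $M(8\sigma\|b\|)^n/n!$.
\end{prop}

\begin{proof}
The bound follows from Theorem \ref{thm.sep} and Lemma \ref{lem.MOI}(ii). Suppose first that $a$ has finite spectrum. On a circle $|\zeta| = R > \|a\|+\|b\|$, we have the uniformly convergent Neumann series
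\[
(\zeta-a-b)^{-1}-(\zeta-a)^{-1} = \sum_{n=1}^\infty(\zeta-a)^{-1}\big(b\,(\zeta-a)^{-1}\big)^n = \sum_{n=1}^\infty\sum_{\blambda}\frac{P^a(\{\lambda_0\})\,b\cdots b\,P^a(\{\lambda_n\})}{(\zeta-\lambda_0)\cdots(\zeta-\lambda_n)}.
\]
Multiply by $g(\zeta)/(2\pi i)$ and integrate. By \eqref{eq.Cauchy} and Lemma \ref{lem.MOI}(i), the result is \eqref{eq.series}.

For general $a$, write \eqref{eq.series} for $a^{(N)}$ and let $N \to \infty$. The left side converges strongly to $g(a+b)-g(a)$ by Fact \ref{fact.SR}, applied to $a^{(N)}+b$ and to $a^{(N)}$. The $n^{\text{th}}$ term on the right converges strongly to $T_n(g,a)[b,\ldots,b]$ by Lemma \ref{lem.MOI}(ii). Our bound on the terms is summable and independent of $N$, so the limit passes through the sum.
\end{proof}

\begin{cor}[Band-limited case]\label{cor.band}
If $\cI$ is integral symmetrically normed, then $G(b) := g(a+b)-g(a)$ defines a $C^\infty$ map $\cI_{\sa} \to \cI$. For all $n \geq 1$ and $c \in \cI_{\sa}$,
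\[
D^nG(c)[b_1,\ldots,b_n] = \sum_{\pi \in S_n}T_n(g,a+c)[b_{\pi(1)},\ldots,b_{\pi(n)}] \quad\text{and}\quad \|D^nG(c)\| \leq C_{\cI}^{n-1}M(8\sigma)^n.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm.sep} and Lemma \ref{lem.MOI}(iii), $T_m(g,a) \colon \cI^m \to \cI$ has norm at most $\kappa_m := C_{\cI}^{m-1}M(8\sigma)^m/m!$, whatever $a$ is. On the ball $\|b\|_{\cI} \leq R$, the $n^{\text{th}}$ derivative of the $m^{\text{th}}$ term of \eqref{eq.series} is thus bounded by $m^nR^{m-n}\kappa_m$, which is summable in $m$. By Fact \ref{fact.term}, the series converges in $\cI$, necessarily to $G(b)$, and may be differentiated term by term any number of times. Only the term $m=n$ contributes to $D^nG(0)$, which proves both assertions for $c=0$. For general $c$, replace $a$ by $a+c$ and use $G(c+b) = G(c)+g(a+c+b)-g(a+c)$.
\end{proof}

\subsection{Derivatives of operator functions in ideals}\label{sec.proof}

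\begin{proof}[Proof of Theorem \ref{thm.main}]
By Fact \ref{fact.PW}, $f_\ell$ satisfies \eqref{eq.type} with $\sigma_\ell = 2^{\ell+1}$ and $M_\ell = \|f_\ell\|_\infty$. Since $2^{n\ell} \leq 2^\ell+2^{k\ell}$ for $1 \leq n \leq k$, the hypothesis on $f$ gives
\begin{equation}\label{eq.summable}
\sum_{\ell \in \Z}M_\ell(8\sigma_\ell)^n < \infty, \qquad 1 \leq n \leq k.
\end{equation}
By Theorem \ref{thm.sep}, $|f_\ell'(x)| = |f_\ell^{[1]}(x,x)| \leq 8\sigma_\ell M_\ell$, so $\sum_\ell f_\ell'$ converges uniformly. The bounded function $f'-\sum_\ell f_\ell'$ has Fourier transform supported in $\{0\}$. It is therefore a polynomial, and hence a constant $\beta$. Integrating, we find numbers $\varepsilon_N \to 0$ such that
\begin{equation}\label{eq.LP}
\Big|f(x)-f(0)-\beta x-\sum_{|\ell| \leq N}\big(f_\ell(x)-f_\ell(0)\big)\Big| \leq \varepsilon_N|x|, \qquad x \in \R.
\end{equation}

Define
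\[
F(b) := \beta b+\sum_{\ell \in \Z}\big(f_\ell(a+b)-f_\ell(a)\big), \qquad b \in \cI_{\sa}.
\]
By Corollary \ref{cor.band}, \eqref{eq.summable}, and Fact \ref{fact.term}, this is a $C^k$ map $\cI_{\sa} \to \cI$, and it may be differentiated term by term.

Next, we identify $F(b)$. As $f$ is Lipschitz, $f(a)$, $f(a+b)$, and their adjoints are all defined on $\dom(a) = \dom(a+b)$. Apply \eqref{eq.LP} and the spectral theorem to $a+b$ and to $a$, and subtract. On a vector $h \in \dom(a)$, the error is at most $\varepsilon_N(\|(a+b)h\|+\|ah\|)$, so $(f(a+b)-f(a))h = F(b)h$. The operator $f(a+b)-f(a)$ has a densely defined adjoint, so it is closable. Since it agrees with the bounded operator $F(b)$ on a dense subspace, its closure is $F(b)$.

Finally, let $1 \leq n \leq k$. At distinct nodes, \eqref{eq.LP} and \eqref{eq.Lagrange} give
\[
f^{[n]} = \beta\,\delta_{n,1}+\sum_{\ell \in \Z}f_\ell^{[n]}.
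\]
This series converges uniformly by Theorem \ref{thm.sep} and \eqref{eq.summable}, so the identity holds on all of $\R^{n+1}$ by continuity. Take the disjoint union of the decompositions of the $f_\ell^{[n]}$, with one extra point for the constant $\beta$ if $n=1$. Its cost is finite by \eqref{eq.summable}, so it is a continuous decomposition of $f^{[n]}$. Using it in \eqref{eq.MOI}, we get
\[
T_n(f,a+c)[b_1,\ldots,b_n] = \beta\,\delta_{n,1}\,b_1+\sum_{\ell \in \Z}T_n(f_\ell,a+c)[b_1,\ldots,b_n].
\]
Summing the derivative formulas of Corollary \ref{cor.band} over $\ell$ now gives \eqref{eq.main}.
\end{proof}

\subsection{Ideals with property (F)}\label{sec.F}

A Banach ideal is \textbf{symmetrically normed} if $\|xry\|_{\cI} \leq \|x\|\,\|r\|_{\cI}\|y\|$ for $x,y \in \cM$ and $r \in \cI$. It has the \textbf{sequential property (F)} if its closed unit ball is closed under strong$^*$ limits of sequences. The discussion in \cite[Section 3.4]{Nik} leaves open whether property (F) implies the inequality in Definition \ref{def.ISNI}. Our proof does not need an answer.

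\begin{prop}
Theorem \ref{thm.main} also holds for every symmetrically normed ideal $\cI$ with the sequential property (F).
\end{prop}

\begin{proof}
The integral inequality was used only to prove Lemma \ref{lem.MOI}(iii), so it suffices to reprove that statement. Let $b_1,\ldots,b_n \in \cI$. The integrand $Y_N$ takes values in a finite-dimensional subspace of $\cI$, so the ordinary triangle inequality gives $\|\int Y_N\,d\rho\|_{\cI} \leq K\|b_1\|_{\cI}\|b_2\|\cdots\|b_n\|$. Lemma \ref{lem.MOI}(ii) applies to both $Y$ and $Y^*$, which has the same form. Hence $\int Y_N\,d\rho \to \int Y\,d\rho$ in the strong$^*$ topology, and the limit belongs to $\cI$ and obeys the same bound.
\end{proof}

This extends \cite[Theorem 5.7]{ACDS} to $f \in PB^1(\R) \cap PB^k(\R)$ and arbitrary $H$, for all the ideals considered there.

\appendix
\section{The space \texorpdfstring{$OC^{[k]}(\R)$}{OC[k](R)}}\label{app}

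A bounded continuous function $\psi$ is \textbf{operator continuous} if, for every self-adjoint $d$ on any Hilbert space, $\|\psi(d+c)-\psi(d)\| \to 0$ as the bounded self-adjoint operator $c$ tends to $0$ in norm. The space $OC^{[k]}(\R)$ consists of those $f \in C^k(\R)$ for which $f^{[1]},\ldots,f^{[k]}$ have continuous decompositions with operator continuous factors. In \cite{Nik}, Theorem \ref{thm.main} is deduced from the corresponding statement for this space. We had no need of that statement, but it too has a short proof. The cutoff and dominated convergence arguments below are adapted from \cite[Sections 4.2 and 4.4]{Nik}. The saving comes from the converse of Taylor's theorem, which removes the induction and lets us perturb only the first variable.

\subsection{Taylor's formula and its converse}

\begin{fact}[Converse of Taylor's theorem {\cite[Section 2]{AR}}]\label{fact.conv}
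Let $V,W$ be real Banach spaces and $F \colon V \to W$ be continuous. For $1 \leq n \leq k$, let $L_n(c) \colon V^n \to W$ be a bounded symmetric $n$-linear map that depends norm continuously on $c \in V$. Suppose that, for every $c_0 \in V$,
\[
F(c+b)-F(c)-\sum_{n=1}^k\frac{1}{n!}L_n(c)[b,\ldots,b] = o(\|b\|^k) \quad\text{as } (c,b) \to (c_0,0).
\]
Then $F$ is $C^k$, and $D^nF = L_n$ for $1 \leq n \leq k$.
\end{fact}

\begin{lem}[Taylor remainders]\label{lem.rem}
Let $f \in OC^{[k]}(\R)$, $a \aff \cM_{\sa}$, and $b \in \cM_{\sa}$. Put $R_n := (I^{a+b,a,\ldots,a}f^{[n]})[b,\ldots,b]$. Then $R_1$ is the closure of $f(a+b)-f(a)$, and $R_n = R_{n-1}-T_{n-1}(f,a)[b,\ldots,b]$ for $2 \leq n \leq k$.
\end{lem}

\begin{proof}
Choose compactly supported continuous $u_N \colon \R \to [0,1]$ tending pointwise to $1$. Then $q_N := u_N(a+b)$ and $p_N := u_N(a)$ tend strongly to $1$. Since $p_N$ maps into $\dom(a)$, we have $((a+b)q_N)p_N-q_N(ap_N) = q_Nbp_N$. Multiply the identity
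\[
f^{[n-1]}(\lambda_0,\lambda_2,\ldots,\lambda_n)-f^{[n-1]}(\lambda_1,\lambda_2,\ldots,\lambda_n) = \lambda_0f^{[n]}(\blambda)-\lambda_1f^{[n]}(\blambda)
\]
by $u_N(\lambda_0)u_N(\lambda_1)$. Each of the four terms then has a continuous decomposition, since $xu_N(x)$ and $f(x)u_N(x)$ are bounded. Apply $I^{a+b,a,\ldots,a}$ and evaluate at $[1,b,\ldots,b]$. The right side becomes $(I^{a+b,a,\ldots,a}f^{[n]})[q_Nbp_N,b,\ldots,b]$, which tends strongly to $R_n$ by dominated convergence.

If $n \geq 2$ and the $\varphi_j$ decompose $f^{[n-1]}$, the left side becomes
\[
\int_\Sigma\big(\varphi_0(a+b,s)\,q_Np_N-q_Np_N\,\varphi_0(a,s)\big)\,b\,\varphi_1(a,s)\cdots b\,\varphi_{n-1}(a,s)\,\rho(ds),
\]
which tends strongly to $R_{n-1}-T_{n-1}(f,a)[b,\ldots,b]$. If $n=1$, it becomes $X_N := (u_Nf)(a+b)\,p_N-q_N\,(u_Nf)(a)$. The function $f$ is Lipschitz because $f^{[1]}$ is bounded, so for $h,h' \in \dom(a)$,
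\[
\langle X_Nh,h'\rangle = \langle q_Np_Nh,f(a+b)^*h'\rangle-\langle q_Np_Nf(a)h,h'\rangle \to \langle(f(a+b)-f(a))h,h'\rangle.
\]
Thus $f(a+b)-f(a) = R_1$ on $\dom(a)$, and we take the closure as in Section \ref{sec.proof}.
\end{proof}

\subsection{Derivatives}

\begin{thm}[Nikitopoulos {\cite[Sections 4.3 and 4.4]{Nik}}]
We have $PB^1(\R) \cap PB^k(\R) \subseteq OC^{[k]}(\R)$, and the conclusions of Theorem \ref{thm.main} hold for every $f \in OC^{[k]}(\R)$.
\end{thm}

\begin{proof}
Each factor $\psi$ in \eqref{eq.factors} is an entire function satisfying \eqref{eq.type} with some constants $M'$ and $\sigma'$. Proposition \ref{prop.series}, applied in the algebra of all bounded operators, gives $\|\psi(d+c)-\psi(d)\| \leq M'(e^{8\sigma'\|c\|}-1)$. Hence the decompositions built in Section \ref{sec.proof} have operator continuous factors, which proves the inclusion.

Now let $f \in OC^{[k]}(\R)$ and $1 \leq n \leq k$, and decompose $f^{[n]}$ with operator continuous factors $\varphi_j$. We claim that
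\[
\Phi_n(c_0,\ldots,c_n) := I^{a+c_0,\ldots,a+c_n}f^{[n]}
\]
is a norm continuous map from $\cI_{\sa}^{n+1}$ to the bounded $n$-linear maps $\cI^n \to \cI$. Let $c_{j,N} \to c_j$ in $\cI_{\sa}$ for each $j$. Changing one factor at a time and applying Definition \ref{def.ISNI} as in Lemma \ref{lem.MOI}(iii), we obtain
\[
\|\Phi_n(c_{0,N},\ldots,c_{n,N})-\Phi_n(c_0,\ldots,c_n)\| \leq C_{\cI}^{n-1}\sum_{j=0}^n\underline{\int_\Sigma}\gamma_{j,N}\,d\rho,
\]
where
\[
\gamma_{j,N}(s) := \|\varphi_j(a+c_{j,N},s)-\varphi_j(a+c_j,s)\|\prod_{m \neq j}\|\varphi_m(\cdot,s)\|_\infty.
\]
These functions tend pointwise to $0$ and are dominated by the integrable function $2\prod_m\|\varphi_m(\cdot,s)\|_\infty$. Choose nonnegative measurable minorants whose integrals are within $1/N$ of the lower integrals. Dominated convergence for the minorants proves the claim.

By Lemmas \ref{lem.rem} and \ref{lem.MOI}(iii), $F$ maps $\cI_{\sa}$ into $\cI$. Since $F(c+b)-F(c) = f(a+c+b)-f(a+c)$ on $\dom(a)$, the same lemmas applied at $a+c$ show that $F$ is Lipschitz and that
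\[
F(c+b)-F(c)-\sum_{n=1}^k\Phi_n(c,\ldots,c)[b,\ldots,b] = \big(\Phi_k(c+b,c,\ldots,c)-\Phi_k(c,\ldots,c)\big)[b,\ldots,b].
\]
By the claim, the right side is $o(\|b\|_{\cI}^k)$ as $(c,b) \to (c_0,0)$. Apply Fact \ref{fact.conv} with $L_n(c)$ given by the right side of \eqref{eq.main}.
\end{proof}

\end{document}
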